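\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\rZ}{\mathrm{Z}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cH}{\mathscr{H}}
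\newcommand{\cU}{\mathscr{U}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\cY}{\mathscr{Y}}
\newcommand{\cZ}{\mathscr{Z}}
\newcommand{\uF}{\underline{F}}
\newcommand{\uh}{\underline{h}}
\newcommand{\RE}{\mathscr{RE}}
\newcommand{\Cor}{\mathscr{C}\mathrm{or}}
\newcommand{\Mot}{\mathscr{M}\mathrm{ot}}
\newcommand{\sVol}{\mathscr{V}\mathrm{ol}}
\newcommand{\cech}{\check{\mathrm{C}}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dra}{\dashrightarrow}
\newcommand{\tube}[1]{\mathopen{]}#1\mathclose{[}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title{Complexes of birational motives and decompositions of the diagonal}
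\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the categorical motivic volume of Hotchkiss and Stapleton is functorial for Chow correspondences and symmetric monoidal. It therefore obstructs decompositions of the diagonal, which answers a question of theirs. The construction has integer coefficients, works over every non-archimedean field in any characteristic, and does not use a model. It gives a pro-complex in general, and the \v{C}ech complex of the special fiber whenever there is a polystable model.

In addition, we bound the torsion order of a variety from below by that of a single stratum, of any codimension, in a degeneration which need not be proper.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The rationality problem}
The generic point of a smooth, connected variety $X$ over a field $k$ defines a class $\delta_X\in\CH_0(X_{k(X)})$. The \emph{torsion order} $\Tor(X)$ is the order of $\delta_X$ modulo the image of $\CH_0(X)$. A proper $X$ has a \emph{decomposition of the diagonal} if $\Tor(X)=1$, and
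\[
\text{retract rational}\implies\text{universally $\rR$-trivial}\implies\text{decomposition of the diagonal}.
\]
Fiammengo and L\"uders \cite{FL} have shown that the second implication is strict, even for rationally connected complex varieties.

There are two ways to disprove these properties by degeneration. The method of Voisin \cite{Vo}, Colliot-Th\'el\`ene--Pirutka \cite{CTP} and Schreieder \cite{Sch} specializes $\delta_X$. The motivic volume of Nicaise and Shinder \cite{NS} uses all strata of a semistable degeneration, but obstructs only stable rationality. Hotchkiss and Stapleton \cite[Theorem 1.3]{HS} lifted the motivic volume, over Puiseux series in characteristic $0$, to a chain complex which is functorial for $\rR$-equivalence classes of rational maps. Their complex obstructs universal $\rR$-triviality. They leave open whether it obstructs a decomposition of the diagonal when evaluated on unramified cohomology \cite[Example 1.13]{HS}.

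The purpose of this paper is to make their complex functorial for algebraic cycles, and at the same time to remove the hypotheses on the ground field.

\subsection{The categorical motivic volume}
Let $K$ be a field which is complete for a nontrivial non-archimedean absolute value, with valuation ring $\cO$ and residue field $k$ of exponential characteristic $p$. Nothing else is assumed about $K$ or $k$. An incomplete field, such as the field of Puiseux series, is treated by first extending scalars to its completion.

We use three additive categories over $k$, and likewise over $K$. The objects of the first two are the smooth, proper $k$-schemes, and for connected $S$,
\[
\Hom_{\bZ[\RE_k]}(S,T)=\bZ[T(k(S))/\rR],\qquad \Hom_{\Cor_k}(S,T)=\CH_0(T_{k(S)}).
\]
Both come from the work of Kahn and Sujatha \cite{KS1,KS2}. The first is the one used in \cite{HS}, and the second is the category of \emph{birational correspondences}. The third, $\Mot_k$, is the idempotent completion of $\Cor_k\otimes\bZ[1/p]$; in $\Mot_K$ we invert the same $p$.

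\begin{definition}\label{def:polystable}
A separated $\cO$-scheme $\cX$ of finite type is \emph{polystable} if it is covered by affine open subschemes, called \emph{charts}, which are \'etale over schemes of the form
\begin{equation}\label{eq:chart}
\cZ=\bG_m^e\times\prod_{j=1}^b\Spec\cO[t_i: i\in I_j]\Big/\Big(\prod_{i\in I_j}t_i-a_j\Big),\qquad 0<|a_j|<1 .
\end{equation}
It is \emph{semistable} if one can take $b=1$. If $D_0,\dots,D_n$ are the irreducible components of $\cX_k$, the \emph{strata} are the connected components of their intersections. The strata are smooth, so for proper $\cX$ each of the three categories contains the \v{C}ech complex
\[
\cech(\cX)=\Big[\cdots\to\bigoplus_{i<j<l}D_i\cap D_j\cap D_l\to\bigoplus_{i<j}D_i\cap D_j\to\bigoplus_iD_i\Big].
\]
\end{definition}

We write $K^b$ for the homotopy category of bounded complexes. It is a full subcategory of the category $\Pro K^b$ of its pro-objects.

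\begin{theorem}[Categorical motivic volume]\label{thm:main}
Let $\cC$ be one of $\bZ[\RE]$, $\Cor$, $\Mot$. There is an additive functor
\[
\sVol\colon\cC_K\to\Pro K^b(\cC_k)
\]
with the following properties.
\begin{enumerate}
\item Every proper polystable model $\cX$ of $X$ determines an isomorphism $\sVol(X)\simeq\cech(\cX)$.
\item On the full subcategory of varieties with such a model, $\sVol$ is a symmetric monoidal functor to $K^b(\cC_k)$, compatible with $\bZ[\RE]\to\Cor\to\Mot$.
\item Suppose that $K$ is algebraically closed, and that $p=1$ or $\cC=\Mot$. Then $\sVol$ is a symmetric monoidal functor $\cC_K\to K^b(\cC_k)$ on all of $\cC_K$.
\item For $\cC=\bZ[\RE]$ and Puiseux series over an algebraically closed field of characteristic $0$, $\sVol$ is isomorphic to the functor of \cite[Theorem 1.3]{HS}.
\end{enumerate}
\end{theorem}

In particular, over Puiseux series, the volume of Nicaise and Shinder descends to a ring homomorphism $\mathrm K_0(\Cor_K)\to\mathrm K_0(\Cor_k)$.

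\begin{remark}[What is not proved]
For algebraically closed $K$, one would like $\sVol(X)$ to be a bounded complex with integer coefficients for every $X$. This would follow from the polystable reduction conjecture. When $p>1$ and no model is given, we prove it only after inverting $p$. The applications below do not need it, and they include $p$-torsion.
\end{remark}

\subsection{A motivic obstruction to decompositions of the diagonal}

\begin{corollary}\label{cor:diagonal}
Let $X$ be a smooth, proper, connected variety over $K$ of finite torsion order, with a proper polystable model $\cX$.
\begin{enumerate}
\item If $X$ has a decomposition of the diagonal, then the augmentation $\cech(\cX)\to\Spec k$ is a homotopy equivalence of complexes in $\Cor_k$.
\item If $\Psi$ is an additive functor on $\Cor_k$ with $\Psi(\Spec k)=0$, then multiplication by $\Tor(X)$ on $\Psi(\cech(\cX))$ is null-homotopic.
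\item Let $\cX$ be semistable and $D$ a stratum. Suppose that $\Tor(E)$ divides $m$ for every stratum $E$ such that one of $D,E$ is a divisor in the other. Then $\Tor(D)$ divides $m\Tor(X)$.
\end{enumerate}
\end{corollary}

\begin{example}[Unramified cohomology]
Unramified cohomology, with coefficients in any cycle module, is a contravariant functor on $\Cor_k$ \cite{Me}. So if $X$ has a decomposition of the diagonal, the sequence
\[
0\to\rH^q(k)\to\bigoplus_i\rH^q_{nr}(D_i)\to\bigoplus_{i<j}\rH^q_{nr}(D_i\cap D_j)\to\cdots
\]
is split exact. This answers the question in \cite[Example 1.13]{HS}.
\end{example}

\begin{remark}
More generally, the functor $\sVol_{\mathrm F}$ attached in \cite[Theorem 1.10]{HS} to a stable birational invariant $\mathrm F$ extends to $\Cor_K$ if and only if $\mathrm F$ extends to $\Cor_k$. Sufficiency is Theorem~\ref{thm:main}, and necessity follows from $\mathrm F(T)=\sVol_{\mathrm F}(T_K)$.
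\end{remark}

\subsection{Degenerations which are not proper}
Since the construction does not use a model, it applies to degenerations which one understands only near the generic point of one stratum. Write $D^\circ$ for the complement of the smaller strata in a stratum $D$.

\begin{theorem}\label{thm:local}
Let $X$ be a smooth, proper, connected variety over $K$ of finite torsion order. Let $D$ be a stratum of a semistable $\cO$-scheme, not necessarily proper, whose generic fiber is birational to $X$. Suppose that every stratum containing $D$ as a divisor is stably birational to a smooth, proper variety of torsion order dividing $m$. Then $\Tor(D^\circ)$ divides $m\Tor(X)$.
\end{theorem}

For an irreducible component $D$ of the special fiber, the hypothesis is empty, and this is the usual specialization of the diagonal. Lange and Schreieder \cite{LS} have a bound of the same shape for degenerations without triple intersections, under a hypothesis on the one-cycles of the components.

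\begin{example}
Let $f\in\cO[y_1,\dots,y_n]$ reduce to the equation of a geometrically integral hypersurface with smooth locus $Z$, and let $0<|t|<1$. For every $q\geq1$, the hypersurface
\[
x_1\cdots x_q\,(f+x_1+\dots+x_q)=t
\]
is semistable near $Z$, and the $q+1$ strata containing $Z$ as a divisor are rational. Hence $\Tor(Z)$ divides the torsion order of any smooth, proper birational model of the generic fiber.
\end{example}

\subsection{The method and earlier work}
A birational invariant $F$ over $k$ defines a sheaf on the Berkovich space $X^\an$, whose stalk at $x$ is the value of $F$ on the residue field of the valued field $\cH(x)$. We define $\sVol(X)$ to corepresent the cohomology of these sheaves. The sheaves have traces along finite flat morphisms, and this is why cycles act.

We compute the cohomology with homotopies introduced by Berkovich \cite{Be1,Be2}. Thuillier \cite{Th} used such homotopies in place of weak factorization to study dual complexes. For the constant invariant, Theorem~\ref{thm:tube} below goes back to \cite{Be2}, and Vezzani \cite{Ve} showed that the singular cohomology of $X^\an$ is motivic. The use of places follows \cite{KS1}, and the construction of traces adapts a splitting argument of Suslin and Voevodsky \cite{SV}.

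Ayoub's rigid analytic motives \cite{Ay} give related specialization functors, which may offer another route to Theorem~\ref{thm:main} in residue characteristic $0$. In any residue characteristic, they yield weight complexes with rational coefficients \cite{BGV}, but these do not see torsion orders. Pavic--Schreieder \cite{PS} and Lange \cite{La} obtain obstructions from a different complex, built from one-cycles on the special fiber. We do not claim that Corollary~\ref{cor:diagonal} implies their results.

\subsection{Organization of the paper}
In \S\ref{sec:fields}, we evaluate birational invariants on arbitrary fields and places. In \S\ref{sec:sheaves}, we construct the sheaves and their traces. We prove that their cohomology is a birational invariant in \S\ref{sec:flows}, and compute it from a polystable model in \S\ref{sec:tubes}. Theorem~\ref{thm:main} is proved in \S\ref{sec:volume}, and the applications in \S\ref{sec:torsion}.

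\subsection{Notation and conventions}
Schemes over a field are separated and of finite type, apart from spectra of fields, valuation rings and power series rings. For a nonzero vector $a$ over a valued field, $[a]$ is the reduction of the corresponding point of projective space. The norm or valuation of a vector is that of its largest entry. Cohomology of a subset of a Berkovich space is ordinary sheaf cohomology for the subspace topology.

\section{Birational invariants of fields}\label{sec:fields}

\subsection{Coefficient systems}
In this section $k$ is any field, and all fields and schemes are over $k$. A \emph{place} $\lambda\colon\ell\dra\ell'$ is a local $k$-homomorphism $V\to\ell'$, where $V\supseteq k$ is a valuation ring with fraction field $\ell$. Places form a category, which contains the field embeddings. If $z\in Z(\ell)$ extends to $Z(V)$, as it always does when $Z$ is proper, we obtain a point $\lambda z\in Z(\ell')$.

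\begin{definition}
Let $F$ be a functor from the category of places to abelian groups. A \emph{family} $\alpha$ on a scheme $Z$ assigns $\alpha(z)\in F(\ell)$ to each $z\in Z(\ell)$, in such a way that $\alpha(\lambda z)=\lambda\alpha(z)$ whenever $\lambda z$ is defined. Families form a group $F(Z)$. We call $F$ \emph{constructible} if
\begin{enumerate}
\item[(C1)] $F(\ell)$ is the colimit of $F(\ell_0)$ over the finitely generated subextensions $\ell_0\subseteq\ell$;
\item[(C2)] every element of $F(\ell)$ is a value of a family on a projective scheme.
\end{enumerate}
A constructible functor is a \emph{coefficient system} if moreover
\begin{enumerate}
\item[(C3)] the places $\lambda_0,\lambda_\infty\colon\ell(s)\dra\ell$ induce the same map on $F$.
\end{enumerate}
\end{definition}

For a coefficient system, families on proper schemes are constant on $\rR$-equivalence classes. Moreover,
\begin{equation}\label{eq:stable}
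F(\ell)\xrightarrow{\ \sim\ }F(\ell(s)),
\end{equation}
with inverse $\lambda_0$. Indeed, for projective $Z$, any $z\in Z(\ell(s))$ is $\rR$-equivalent over $\ell(s)$ to $\lambda_0z$, so surjectivity follows from (C2).

\begin{lemma}\label{lem:rigid}
Let $F$ be constructible and $\alpha\in F(Z)$.
\begin{enumerate}
\item If $Z$ is integral and $\alpha$ vanishes at its generic point, then $\alpha$ vanishes on the regular locus.
\item If $\alpha(z)=0$ for some $z\in Z(\ell)$, then $z$ lifts to an $\ell$-point of a closed subscheme $Z'\subseteq Z\times\bP^m$ on which the pullback of $\alpha$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
A regular system of parameters at a point $y$ gives a place $k(Z)\dra\kappa(y)$ sending the generic point to $y$. This proves (1).

For a finite subset $S\subseteq\ell$, let $Z_S\subseteq Z\times(\bP^1)^S$ be the reduced closure of the image of $(z,S)$. Let $N_S$ be the set of points $y\in Z_S$ with $\alpha(y)\neq0$ in $F(\kappa(y))$. By (1), if $y\notin N_S$, then a dense open subset of the closure of $y$ misses $N_S$. So $N_S$ is compact in the constructible topology. If all $N_S$ were nonempty, there would be a compatible system of points $y_S\in N_S$. The union of their local rings is a valuation ring of $\ell$ to which $z$ extends, with residue field $\bigcup\kappa(y_S)$. By (C1), the specialization of $\alpha(z)$ to this field would be nonzero, a contradiction.
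\end{proof}

\subsection{Specialization}
The next lemma extends the specialization of $\rR$-equivalence \cite{Ko} to power series over any valuation ring. For a nonzero vector $a$ of power series over a field, let $\ini(a)$ be the point of projective space given by its lowest nonzero coefficient.

\begin{lemma}\label{lem:newton}
Let $V\supseteq k$ be a valuation ring with residue field $\kappa$, and let $Z\subseteq\bP^m_k$ be closed. Suppose that $a=\sum a_iu^i\in V[[u]]^{m+1}$ satisfies the homogeneous equations of $Z$, and that its reduction $\bar a\in\kappa[[u]]^{m+1}$ is nonzero. Then the specialization of $\ini(a)$ is $\rR$-equivalent to $\ini(\bar a)$ in $Z(\kappa)$.
\end{lemma}

\begin{proof}
Let $v$ be the valuation and $\Gamma$ the value group. Let $i_0\le i_1$ be the orders of $a$ and $\bar a$. We must connect $[a_{i_0}]$ to $[a_{i_1}]$. Consider the lower convex hull in $\bQ\times\Gamma_\bQ$ of the points $(i,v(a_i))$ with $i_0\le i\le i_1$ and $a_i\neq0$. It suffices to connect $[a_i]$ to $[a_j]$ when $i<j$ are the ends of an edge.

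Since $v(a_n)>0=v(a_{i_1})$ for $n<i_1$, the edge has slope $-\gamma<0$. Hence the minimum of $v(a_n)+n\gamma$ over all $n\geq0$ is attained exactly on the edge. Let $e$ be the order of $\gamma$ modulo $\Gamma$, and choose scalars $b,c$ with $v(b)=v(a_i)$ and $v(c)=e\gamma$. All indices on the edge are congruent modulo $e$. The series $\sum_{q\geq0}b^{-1}c^qa_{i+qe}s^q$ is integral and reduces to a polynomial $P\in\kappa[s]^{m+1}$. After adjoining $c^{1/e}$, the series $b^{-1}c^{-i/e}a(c^{1/e}u)$ is integral with reduction $u^iP(u^e)$. So $P$ satisfies the equations of $Z$. It defines a morphism $\bP^1_\kappa\to Z$ with values $[a_i]$ and $[a_j]$ at $0$ and $\infty$.
\end{proof}

\begin{corollary}\label{cor:modR}
If $G$ is constructible, then the cokernel $(G/\rR)(\ell)$ of $\lambda_0-\lambda_\infty\colon G(\ell(s))\to G(\ell)$ is a coefficient system.
\end{corollary}

\begin{proof}
We need only check that places act on the cokernel. By (C2), the image of $\lambda_0-\lambda_\infty$ is generated by the differences $\alpha(z)-\alpha(z')$, where $z,z'$ are $\rR$-equivalent points of a projective scheme $Z$. So it suffices to show that places preserve $\rR$-equivalence on $Z$. Given a valuation ring $V$ of $\ell$, write a morphism $\bP^1_\ell\to Z$ as a vector $a\in V[u]^{m+1}$ with $\bar a\ne0$. By Lemma~\ref{lem:newton}, its values at $0$ and $\infty$ specialize to points $\rR$-equivalent to those of the morphism $\bP^1_\kappa\to Z$ defined by $\bar a$.
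\end{proof}

\begin{proposition}\label{prop:purity}
If $F$ is a coefficient system and $T$ is smooth and connected, then $F(T)\to F(k(T))$ is bijective.
\end{proposition}

\begin{proof}
Injectivity is Lemma~\ref{lem:rigid}(1). An element of $F(k(T))$ has the form $\beta(f)$, where $\beta$ is a family on a closed subscheme $Z\subseteq\bP^m$, and $f\colon T\dra Z$ is given by sections $f_0,\dots,f_m$ of a line bundle. Call an arc $a\in T(\ell[[u]])$ \emph{good} if $f(a)\ne0$. For $t\in T(\ell)$, we wish to set
\begin{equation}\label{eq:arc}
\alpha(t)=\beta(\ini f(a)),\qquad\text{where $a$ is a good arc through $t$.}
\end{equation}
Choose \'etale coordinates $x\colon T\to\bA^n$ near $t$. Arcs through $t$ correspond to the vectors $x(a)-x(t)\in u\ell[[u]]^n$. The Taylor expansion of a nonzero $f_i$ at $t$ is nonzero by flatness, so a suitable vector $(u^{N_1},\dots,u^{N_n})$ gives a good arc.

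Let $a',a''$ be good arcs through $t$, and put $V=\ell[[w]]$. There is an arc $a\in T(V[[u]])$ through $a'(w)$ with $x(a)=x(a'(w))+x(a''(u))-x(t)$. It reduces to $a''$ modulo $w$. Lemma~\ref{lem:newton}, applied to $f(a)$, shows that $\ini f(a')$ and $\ini f(a'')$ are $\rR$-equivalent. So \eqref{eq:arc} is well defined, and it commutes with field extensions.

Finally, let $t\in T(V)$ for any valuation ring $V$. A good arc over the residue field lifts to an arc in $T(V[[u]])$ through $t$, and Lemma~\ref{lem:newton} shows that $\alpha$ commutes with specialization. The constant arc shows that $\alpha$ has generic value $\beta(f)$.
\end{proof}

\subsection{Zero-cycles}

\begin{lemma}\label{lem:split}
Let $W\to S$ be finite locally free of degree $d$ over a normal integral scheme, and suppose that all points of the generic fiber are rational. Then there are sections $w_1,\dots,w_d$ such that the cycle of $W_s$ is $\sum w_i(s)$ for every field-valued point $s$ of $S$.
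\end{lemma}

\begin{proof}
List the points of the generic fiber with their multiplicities. They extend to sections by normality. A function $g$ on $W$ has characteristic polynomial $\prod(X-w_i^*g)$, since this holds generically. Now localize at $s$, and take for $g$ lifts of the idempotents of the fiber.
\end{proof}

Let $T$ be proper. By \cite[Lemma 18.3]{Fu}, there is a projective scheme $T'$ and a morphism $T'\to T$ which is surjective on points with values in any field. It follows that $\ell\mapsto\bZ[T(\ell)]$ is constructible. The group of zero-cycles $\rZ_0(T_\ell)$ embeds in $\bZ[T(\bar\ell)]$ by flat pullback.

\begin{lemma}\label{lem:cycles}
Extending places to algebraic closures makes $\ell\mapsto\rZ_0(T_\ell)$ a constructible functor. For every finite locally free $W\to S$ and every $g\colon W\to T$, the rule $s\mapsto g_*[W_s]$ is a family on $S$. The quotient $\rZ_0(T_\ell)/\rR$ is $\CH_0(T_\ell)$.
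\end{lemma}

\begin{proof}
By Lemma~\ref{lem:split} over valuation rings, the rule $s\mapsto g_*[W_s]$ commutes with places between algebraically closed fields. The group $\rZ_0(T_\ell)$ is generated by such cycles, with $S$ a Hilbert scheme of points of $T'$ and $s\in S(\ell)$. Since $S$ is projective, any extension of $\lambda\colon\ell\dra\ell'$ to algebraic closures sends $g_*[W_s]$ to $g_*[W_{\lambda s}]\in\rZ_0(T_{\ell'})$. This proves the first two claims. The last is \cite[Proposition 1.6]{Fu}.
\end{proof}

Let $\ell'/\ell$ be a finite extension. Every place is a composition of places $\lambda\colon\ell\dra\kappa$ of the following two kinds. To each we attach places $\lambda_j\colon\ell'\dra\kappa_j$ and integers $m_j$.
\begin{itemize}
\item If $\lambda$ is an embedding, the $\kappa_j$ are the residue fields of $\ell'\otimes_\ell\kappa$, and the $m_j$ are the lengths of its local rings.
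\item If $\lambda$ is the residue map of a valuation, the $\lambda_j$ are the residue maps of its extensions to $\ell'$, and $m_j$ is the degree of the extension of henselizations divided by $[\kappa_j:\kappa]$. This is an integer by Ostrowski's lemma.
\end{itemize}

\begin{definition}
A constructible functor $F$ \emph{has norms} if it is given homomorphisms $N_{\ell'/\ell}\colon F(\ell')\to F(\ell)$ for finite extensions, which are transitive, whose composition with $F(\ell)\to F(\ell')$ is multiplication by $[\ell':\ell]$, and which satisfy
\begin{equation}\label{eq:norm}
\lambda\circ N_{\ell'/\ell}=\sum_jm_j\,N_{\kappa_j/\kappa}\circ\lambda_j
\end{equation}
for places of both kinds.
\end{definition}

We count each embedding of a finite extension into an algebraically closed field with multiplicity equal to the inseparable degree, so that the total count is the degree.

\begin{lemma}\label{lem:count}
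Let $L'/L$ be a finite extension of a henselian valued field, with residue extension $\kappa'/\kappa$. Let $\Omega$ be an algebraically closed valued extension of $L$, with residue field $\tilde\Omega$. Counted with multiplicity, the $L$-embeddings $L'\to\Omega$ induce $[L':L]/[\kappa':\kappa]$ copies of the $\kappa$-embeddings $\kappa'\to\tilde\Omega$.
\end{lemma}

\begin{proof}
The automorphism group of $\bar L/L$ surjects onto that of $\bar\kappa/\kappa$. So all embeddings of $\kappa'$ occur equally often, and it remains to compare the total counts.
\end{proof}

\begin{lemma}\label{lem:norms}
Let $T$ be proper.
\begin{enumerate}
\item The functors $\rZ_0(T_-)$ and $\CH_0(T_-)$ have norms, given by pushforward.
\item If $F$ has norms, each $\alpha\in F(T)$ extends uniquely to a natural transformation $\alpha_*\colon\rZ_0(T_-)\to F$ commuting with norms. If $F$ is a coefficient system, $\alpha_*$ factors through $\CH_0(T_-)$.
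\end{enumerate}
\end{lemma}

\begin{proof}
For embeddings, \eqref{eq:norm} is \cite[Proposition 1.7]{Fu}. In particular, over an algebraic closure, the pushforward of a cycle is the sum of its conjugates, counted with multiplicity. For residue maps, \eqref{eq:norm} then follows from Lemma~\ref{lem:count}, applied to each factor of the base change of $\ell'$ to the henselization of $\ell$. This proves (1).

For (2), we must set $\alpha_*(P)=N_{\ell(P)/\ell}\,\alpha(P)$ for a closed point $P$ of $T_\ell$. Transitivity and the degree formula show that $\alpha_*$ commutes with norms. It commutes with places because \eqref{eq:norm} holds on both sides with the same $m_j$. The last claim follows from (C3).
\end{proof}

\subsection{The three categories}
For smooth, proper $T$, let $h_T$ be the coefficient system $\bZ[T(-)/\rR]$ if $\cC=\bZ[\RE]$, and $\CH_0(T_-)$ if $\cC=\Cor$. For smooth, proper $S$, Proposition~\ref{prop:purity} gives
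\begin{equation}\label{eq:yoneda}
\Hom_{\cC_k}(S,T)=h_T(S).
\end{equation}
This is also the group of natural transformations $h_S\to h_T$, required to commute with norms when $\cC=\Cor$ (Lemma~\ref{lem:norms}). Their composition is the usual one. For $\rR$-equivalence classes, it is given by specialization along a place, as in \cite{KS1}. For cycles, Lemma~\ref{lem:cycles} shows that a correspondence acts on the points of a dense open subset of $S$ by taking fibers. This determines the action, by the moving lemma: a zero-cycle on a smooth variety over any field is rationally equivalent to one supported in a given dense open subset.

Thus $T\mapsto h_T$ is an additive functor on $\cC_k$. Inverting $p$ and taking images of idempotents defines it for $\cC=\Mot$ as well.

\section{Sheaves from birational invariants}\label{sec:sheaves}

\subsection{The sheaf}
We return to the field $K$. Let $X$ be a $K$-scheme. Its Berkovich space $X^\an$ is locally compact and Hausdorff \cite{Be1}. For $x\in X^\an$, write $\kappa_x$ for the residue field of the valuation on $\cH(x)$.

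Suppose that $X$ is the generic fiber of a separated $\cO$-scheme $\cX$ of finite type. When $\Spec\cH(x)\to X$ extends to the valuation ring, $x$ has a reduction $\red(x)\in\cX_k(\kappa_x)$. The \emph{tube} $\tube{S}$ of $S\subseteq\cX_k$ is the set of points reducing into $S$. It is compact if $S$ is open, and open in $\tube{\cX_k}$ if $S$ is closed. If $\cX$ is proper, then $\tube{\cX_k}=X^\an$.

\begin{definition}
Let $F$ be constructible. Let $f$ be a vector of $m+1$ functions on an affine open subset of $X$, and let $\alpha$ be a family on a closed subscheme $Z\subseteq\bP^m_k$. The conditions $f(x)\ne0$ and $[f(x)]\in Z(\kappa_x)$ are given by finitely many strict inequalities, so they define an open subset of $X^\an$. On it, we call
\[
x\mapsto\alpha([f(x)])\in F(\kappa_x)
\]
a \emph{basic section}. We write $\uF=\uF_X$ for the sheaf of functions $x\mapsto s(x)\in F(\kappa_x)$ which are locally basic.
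\end{definition}

The Segre embedding shows that $\uF$ is a sheaf of groups. It is functorial in $F$, and a morphism $g\colon Y\to X$ induces a map $g^{-1}\uF_X\to\uF_Y$.

\begin{lemma}\label{lem:stalk}
\begin{enumerate}
\item The stalk of $\uF$ at $x$ is $F(\kappa_x)$.
\item If $D\subseteq\cX_k$ is closed and $\alpha\in F(D)$, then $x\mapsto\alpha(\red x)$ is a section of $\uF|_{\tube D}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every point of $\bP^m(\kappa_x)$ has the form $[f(x)]$, so the stalk surjects onto $F(\kappa_x)$ by (C2). Suppose that $\alpha([f(x)])=0$. Take $Z'$ as in Lemma~\ref{lem:rigid}(2), and write the lifted point as $([f(x)],[g(x)])$. The condition $([f(y)],[g(y)])\in Z'$ is open in $y$, and it implies $\alpha([f(y)])=0$. This proves (1).

Being a section can be checked on a finite closed cover, so in (2) we may assume that $\cX$ is affine. Then $\red$ is given by reducing affine coordinates. Choose a basic section $\beta([f])$ with the value $\alpha(\red x)$ at $x$. The argument for (1), applied to the family $\alpha-\beta$ on $D\times Z$, shows that the two functions agree near $x$ in $\tube D$.
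\end{proof}

\subsection{Traces}
Let $\pi\colon W\to X$ be finite. Then $W^\an\to X^\an$ is proper with finite fibers. Hence $\pi_*$ is exact, and $(\pi_*\uF)_x=\bigoplus_{y\mapsto x}F(\kappa_y)$. The points $y$ index the local factors of the finite $\cH(x)$-scheme $W_{\cH(x)}$; let $d_y$ be their degrees. If $F$ has norms, put
\begin{equation}\label{eq:trace}
\tr_\pi(s)(x)=\sum_{y\mapsto x}\frac{d_y}{[\kappa_y:\kappa_x]}\,N_{\kappa_y/\kappa_x}\,s(y).
\end{equation}

\begin{proposition}\label{prop:trace}
Suppose that $F$ has norms.
\begin{enumerate}
\item For finite locally free $\pi$, formula \eqref{eq:trace} defines a morphism of sheaves $\pi_*\uF_W\to\uF_X$, compatible with composition and base change.
\item Let $\pi$ be finite, let $\pi_i\colon W_i\to X$ be finite locally free, and let $q_i\colon W_i\to W$ be $X$-morphisms. If $\sum n_iq_{i*}[W_{i,\bar x}]=0$ for all geometric points $\bar x$ of $X$, then $\sum n_i\tr_{\pi_i}\circ\,q_i^*=0$ on $\pi_*\uF_W$.
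\end{enumerate}
\end{proposition}

\begin{proof}
By (C2) and Lemma~\ref{lem:norms}, every germ of $\pi_*\uF$ is the image of a germ for $\rZ_0(Z_-)$, with $Z$ projective, under a transformation commuting with norms. So we may assume that $F=\rZ_0(Z_-)$.

Field extensions now induce injections on $F$. Equalities can therefore be tested at points $\bar x\in X(\Omega)$, where $\Omega$ is a complete, algebraically closed valued extension of $K$. By Lemma~\ref{lem:count},
\begin{equation}\label{eq:geometric}
\tr_\pi(s)(\bar x)=\sum_{\bar y\in W_{\bar x}}\mathrm{length}_{\bar y}(W_{\bar x})\,s(\bar y)\quad\text{in }F(\tilde\Omega).
\end{equation}
This gives (2) and the compatibilities in (1).

It remains to show that the function $\tr_\pi(s)$ is locally basic. Choose a basic section $t$ which agrees with it at a given point $x$. Normalize the components of $X$ in large finite extensions of their function fields. This gives a finite surjection $X'\to X$, over each component of which $W$ has sections $w_i$ as in Lemma~\ref{lem:split}. By \eqref{eq:geometric}, the pullback of $\tr_\pi(s)$ to $X'$ is the section $\sum w_i^*s$. So the locus where $t=\tr_\pi(s)$ has open preimage in $X'^{\an}$, by Lemma~\ref{lem:stalk}(1). Since $X'^{\an}\to X^\an$ is closed and surjective, this locus is open.
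\end{proof}

\section{Birational invariance}\label{sec:flows}

In this section and the next, $F$ is a coefficient system.

\begin{theorem}\label{thm:birational}
If $X$ is smooth over $K$ and $U\subseteq X$ is a dense open subset, then $\rH^*(X^\an,\uF)\to\rH^*(U^\an,\uF)$ is an isomorphism.
\end{theorem}

\subsection{Flows}
Let $X=\Spec A$. A \emph{flow} is a $K$-algebra homomorphism $\theta\colon A\to A[[u]]$, written $\theta(f)=\sum\partial_i(f)u^i$, with $\partial_0=\id$. It \emph{converges with radius $\rho>0$} on $W\subseteq X^\an$ if $|\partial_if|\rho^i\to0$ uniformly on $W$ for each $f\in A$. In this case, the formula
\[
|f(\Phi(x,r))|=\max_i|\partial_if(x)|\,r^i
\]
defines a continuous map $\Phi\colon W\times[0,\rho]\to X^\an$ with $\Phi(x,0)=x$.

For $r>0$, the map $f\mapsto\sum\partial_if(x)u^i$ embeds $\cH(\Phi(x,r))$ in the completion of $\cH(x)(u)$ for the Gauss norm of radius $r$. If no positive power of $r$ lies in $|\cH(x)^\times|$, the residue field of this completion is $\kappa_x$. Otherwise it is $\kappa_x(s)$, where $s$ is the residue of $u^e/c$, with $|c|=r^e$ and $e$ minimal. By \eqref{eq:stable}, we get a homomorphism
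\[
\phi_{x,r}\colon F(\kappa_{\Phi(x,r)})\to F(\kappa_x).
\]
We put $\phi_{x,0}=\id$.

\begin{lemma}\label{lem:flow}
The maps $\phi_{x,r}$ define a morphism of sheaves $\Phi^{-1}\uF\to\mathrm{pr}_1^{-1}\uF$ on $W\times[0,\rho]$.
\end{lemma}

\begin{proof}
Let $\alpha([f])$ be a basic section near $\Phi(x_0,r_0)$, with $f\in A^{m+1}$ and $\alpha\in F(Z)$. Choose a neighborhood $W_0\times I$ of $(x_0,r_0)$ mapping into its domain, with $I$ an interval. Let $c(x,r)\in F(\kappa_x)$ be the image of this section under $\phi_{x,r}$.

Let $i_-\le i_+$ be the least and greatest indices at which $|\partial_if(x)|r^i$ is maximal. The reduction of $\sum\partial_if(x)u^i$ is a morphism $\bP^1_{\kappa_x}\to Z$, possibly constant. Its values at $0$ and $\infty$ are $[\partial_{i_-}f(x)]$ and $[\partial_{i_+}f(x)]$. Hence
\[
c(x,r)=\alpha([\partial_{i_-}f(x)])=\alpha([\partial_{i_+}f(x)]).
\]
If $r$ is slightly decreased, $i_-$ becomes the only maximizing index; if it is slightly increased, $i_+$ does. So $c(x,-)$ is locally constant, and therefore constant on $I$.

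Choose $r_1\in I$ for which $(x_0,r_1)$ has a single maximizing index $i$. By uniform convergence, $i$ is also the only one for $(x,r_1)$ when $x$ is near $x_0$. For these $x$ and all $r\in I$, we have $c(x,r)=\alpha([\partial_if(x)])$, which is a basic section.
\end{proof}

Now let $\theta_1,\dots,\theta_n$ be flows converging with radius $\rho$ on $W$. Call a subset of $W$ \emph{stable} if it is preserved by all $\Phi_j(-,r)$ with $r\le\rho$. Put $g_\rho=\Phi_n(-,\rho)\circ\dots\circ\Phi_1(-,\rho)$, which is defined when $W$ is stable.

\begin{lemma}\label{lem:homotopy}
Suppose that $W$ is stable and $g_\rho(W)\subseteq N\subseteq W$. Then $\rH^*(W,\uF)\to\rH^*(N,\uF)$ is injective. It is bijective if $N$ is also stable.
\end{lemma}

\begin{proof}
By proper base change, pullback along $W\times[0,\rho]\to W$ is an isomorphism on cohomology. Restriction to either end is its inverse. By Lemma~\ref{lem:flow}, each map $\Phi_j(-,\rho)$, together with its morphism of sheaves, therefore induces the identity of $\rH^*(W,\uF)$. So $g_\rho\colon W\to N$ induces a left inverse to restriction. If $N$ is stable, the same argument on $N$ shows that it is a right inverse.
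\end{proof}

In both applications, $A$ is \'etale over a ring with coordinates $t_1,\dots,t_n$, and $\theta_j$ is the unique lift of a substitution in $t_j$ alone. Performing the substitutions in turn gives a Taylor expansion $f\mapsto\sum_\nu\partial_\nu(f)u^\nu\in A[[u_1,\dots,u_n]]$, and
\begin{equation}\label{eq:taylor}
|f(g_\rho x)|=\max_\nu|\partial_\nu f(x)|\,\rho^{|\nu|}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:birational}}
Let $j\colon U^\an\to X^\an$ be the inclusion. We show that $\uF\to Rj_*j^{-1}\uF$ is an isomorphism on stalks. So we may assume that $X=\Spec A$ is connected and \'etale over $\bA^n$. Each point has a basis of compact neighborhoods of the form
\[
W=\{x: a_\mu\le|f_\mu(x)|\le b_\mu\text{ for all }\mu\},
\]
with finitely many $f_\mu\in A$ and $b_\mu>0$. It suffices to show that $W$ and $W\cap U^\an$ have the same cohomology.

We use the flows lifting $t_j\mapsto t_j+u$. To see that they converge, present $A$ over $K[t]$ by generators $y_1,\dots,y_m$ and $m$ relations with invertible Jacobian \cite[Tag 00U9]{St}. Then $\eta=\theta_j(y)-y$ satisfies $\eta=au+Q(u,\eta)$, where $a\in A^m$ and $Q$ is a vector of polynomials over $A$ with terms of degree at least $2$. Let $C\geq1$ bound $a$ and the coefficients of $Q$ on $W$. By induction, the coefficient of $u^i$ in $\eta$ is bounded on $W$ by $C^{2i-1}$. So the flows converge with any radius $\rho<C^{-2}$.

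For small $\rho$, each flow satisfies $|\partial_if_\mu|\rho^i\le b_\mu$ on $W$ for all $i\geq1$. As flows do not decrease absolute values, both $W$ and $W\cap U^\an$ are then stable. A nonzero $f\in A$ has nonzero Taylor expansion at every point, so $|f(g_\rho x)|\neq0$ by \eqref{eq:taylor}. Thus $g_\rho(W)\subseteq U^\an$, and Lemma~\ref{lem:homotopy} applies. \qed

\section{Tubes of strata}\label{sec:tubes}

\begin{theorem}\label{thm:tube}
Let $D$ be a stratum of a polystable $\cO$-scheme $\cX$, not necessarily proper. Then the map $F(D)\to R\Gamma(\tube D,\uF)$ of Lemma~\ref{lem:stalk}(2) is a quasi-isomorphism.
\end{theorem}

\subsection{Reduction to a chart}
Cover $D$ by finitely many charts $\cU$ which meet it. Their intersections are charts meeting $D$, and $F(D\cap\cU)=F(D)$ by Proposition~\ref{prop:purity}. The tubes $\tube{D\cap\cU}$ form a finite closed cover of $\tube D$. By the Mayer--Vietoris spectral sequence, we may assume that $\cX$ is affine and \'etale over the scheme $\cZ$ of \eqref{eq:chart}.

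Let $I=\coprod I_j$. For a subset $J\subseteq I$ meeting every $I_j$, let $Z_J\subseteq\cZ_k$ and $X_J\subseteq\cX_k$ be defined by $t_i=0$ for $i\in J$. These schemes are smooth, and the strata of $\cX$ are the connected components of the $X_J$. Consider the continuous map
\[
\tau=(-\log|t_i|)_{i\in I}\colon\tube{\cX_k}\to\Delta=\Big\{s\in\bR_{\geq0}^I:\sum_{i\in I_j}s_i=-\log|a_j|\text{ for all }j\Big\}.
\]
For $s\in\Delta$, let $J(s)=\{i:s_i>0\}$. The fiber $\tau^{-1}(s)$ is the disjoint union of the compact sets $W_{s,E}=\tau^{-1}(s)\cap\tube E$, where $E$ runs over the components of $X_{J(s)}$.

\subsection{The fibers}

\begin{lemma}\label{lem:fiber}
The map $F(E)\to R\Gamma(W_{s,E},\uF)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Write $W=W_{s,E}$ and $J=J(s)$. In each $I_j$, omit one index belonging to $J$. The remaining coordinates, together with those of $\bG_m^e$, identify $\cZ_K$ with a torus $\bG_m^n$; call them $t_1,\dots,t_n$. Their absolute values are constant on $W$. Let $\xi_0\in\cZ_K^\an$ be the Gauss point with these radii.

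\emph{Step 1: there is a unique $\xi\in W$ above $\xi_0$, and $F(E)=F(\kappa_\xi)$.}
The coordinates of radius $1$ are the coordinates of $Z_J$. Adjoining them first, and the others one at a time, we see that $\xi_0$ reduces to the generic point of $Z_J$ and that $\kappa_{\xi_0}$ is purely transcendental over $k(Z_J)$. By Hensel's lemma, the points $\xi\in\tube{\cX_k}$ above $\xi_0$ correspond to the points of $\cX\times_\cZ\Spec\kappa_{\xi_0}$, whose residue fields are the $\kappa_\xi$. The part of this scheme lying over $E$ is the spectrum of $k(E)\otimes_{k(Z_J)}\kappa_{\xi_0}$. This is a field, purely transcendental over $k(E)$. Now apply \eqref{eq:stable} and Proposition~\ref{prop:purity}.

\emph{Step 2: $W$ flows into any neighborhood of $\xi$.}
The substitution $t_j\mapsto t_j(1+u)$ extends to $\cZ$: if $t_j$ occurs in one of the equations, divide the omitted coordinate of that equation by $1+u$. It lifts to a homomorphism $B\to B[[u]]$, where $\cX=\Spec B$. Elements of $B$ have absolute value at most $1$ on $W$. So the resulting flows converge with every radius $\rho<1$, and they preserve the point of $\cX_k$ to which $x\in W$ reduces. They also preserve $\tau$, so $W$ is stable.

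A Laurent polynomial $f=\sum c_mt^m$ has Taylor expansion $\sum c_mt^m(x)(1+u)^m$ at $x\in W$. The series $(1+u)^m$, for $m\in\bZ^n$, are linearly independent over $\kappa_x$. Hence
\[
\sup_\nu|\partial_\nu f(x)|=\max_m|c_mt^m(x)|=|f(\xi_0)|.
\]
By \eqref{eq:taylor}, $|f(g_\rho x)|$ increases to $|f(\xi_0)|$ as $\rho\to1$. By Dini's theorem, the convergence is uniform on $W$. If $N$ is an open neighborhood of $\xi$ in $W$, the image of $W\smallsetminus N$ in $\cZ_K^\an$ is compact and misses $\xi_0$. Therefore $g_\rho(W)\subseteq N$ for $\rho$ close to $1$.

By Lemma~\ref{lem:homotopy}, $\rH^*(W,\uF)$ injects into $\varinjlim_N\rH^*(N,\uF)$, which is $F(\kappa_\xi)$ in degree $0$ and vanishes in other degrees. Step 1 completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tube}}
Let $D$ be a component of $X_{J_0}$, and put $P=\{s\in\Delta:J(s)\supseteq J_0\}$. The tube $\tube D$ is open and closed in $\tau^{-1}(P)=\tube{X_{J_0}}$, so $\tau\colon\tube D\to P$ is proper. By proper base change and Lemma~\ref{lem:fiber}, $R\tau_*\uF$ is a single sheaf $\cG$. On the face $P_J=\{s:J(s)=J\}$, the sections of Lemma~\ref{lem:stalk}(2) identify $\cG$ with the constant sheaf $\bigoplus F(E)$, where $E$ runs over the components of $X_J$ contained in $D$.

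Let $J\ne J_0$. The closure $\bar P_J$ of $P_J$ in $P$ and the boundary $\bar P_J\smallsetminus P_J$ are both star-shaped about any point of $P_{J_0}$. So the extension by zero of a constant sheaf on $P_J$ has no cohomology on $P$. The face $P_{J_0}$ is closed in $P$ and convex. Filtering by faces, we obtain $R\Gamma(P,\cG)=R\Gamma(P_{J_0},\cG)=F(D)$. \qed

\section{The categorical motivic volume}\label{sec:volume}

\subsection{The action of correspondences}

\begin{theorem}\label{thm:action}
Let $F$ be a bounded complex of coefficient systems, and put $H(X)=\bH^0(X^\an,\uF)$. Then $H$ extends to a contravariant additive functor on $\bZ[\RE_K]$. If $F$ is a complex of coefficient systems with norms, $H$ extends to $\Cor_K$. Both extensions are natural in $F$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:birational}, $H$ inverts birational morphisms of smooth varieties. For smooth $U$, it follows that any two constant sections of $U\times\bP^1$ induce the same map on $H$. Indeed, the birational endomorphism $(v,w)\mapsto(v,vw)$ of $U\times\bA^2$ identifies the sections $(0,0)$ and $(0,1)$. So these induce the same map, and we compose with the projection to the coordinate $w$.

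Let $X,Y,Z$ be smooth, proper and connected, and put $L=K(X)$.

\emph{Rational maps.} A point $f\in Y(L)$ is a morphism on a dense open subset $U\subseteq X$, and gives $f^*\colon H(Y)\to H(U)=H(X)$. By the first paragraph, $f^*$ depends only on the $\rR$-equivalence class of $f$. Let $g\colon Y\dra Z$ be a second rational map. By \eqref{eq:arc}, the composition $g\circ f$ is computed on a good arc through $f$, which we may take to be polynomial in \'etale coordinates. So there is a smooth, connected $L$-curve $C$, a point $c\in C(L)$, and a morphism $a\colon C\to Y$ meeting the domain of $g$, with $a(c)=f$. The map $g\circ a$ extends to a morphism $b\colon C\to Z$, and $b(c)$ represents $g\circ f$. Spread $C$ out to a smooth $K$-variety. Then $a^*g^*=b^*$, since this holds on a dense open subset. Applying $c^*$ gives $f^*g^*=(g\circ f)^*$.

\emph{Cycles.} By a \emph{span} we mean a diagram $X\supseteq U\xleftarrow{\pi}W\xrightarrow{g}Y$, with $U$ dense and open and $\pi$ finite locally free. It has a cycle $g_*[W_L]\in\rZ_0(Y_L)$, and every closed point of $Y_L$ arises in this way. Since $\pi_*$ is exact, the span defines an operator
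\[
\tr_\pi\circ\,g^*\colon H(Y)\to H(U)=H(X).
\]
Suppose that the cycles of spans $W_i$, over a common $U$, satisfy a linear relation. By Lemmas~\ref{lem:cycles} and~\ref{lem:rigid}(1), it holds in every fiber. Proposition~\ref{prop:trace}(2), with $W$ the scheme-theoretic image of $\coprod W_i$ in $U\times Y$, shows that the operators satisfy the same relation. So every $\gamma\in\rZ_0(Y_L)$ has a well-defined operator $\gamma^*$.

Rational equivalence is generated by the differences of the fibers at $0$ and $\infty$ of curves in $\bP^1_L\times Y$ which are finite and flat over $\bP^1_L$. Such a curve spreads out to a scheme which is finite locally free over $U\times\bP^1$. Base change and the first paragraph show that $\gamma^*$ depends only on the class of $\gamma$ in $\CH_0(Y_L)$.

It remains to check that $\gamma^*\varepsilon^*=(\varepsilon\circ\gamma)^*$ for $\varepsilon\in\CH_0(Z_{K(Y)})$. By linearity, we may assume that $\varepsilon$ is the cycle of a span $Y\supseteq V\leftarrow W'\to Z$. By the moving lemma, we may assume that $\gamma$ is the cycle of a span $U\leftarrow W\to V$. Then $\varepsilon\circ\gamma$ is the cycle of $U\leftarrow W\times_VW'\to Z$, and the claim follows from Proposition~\ref{prop:trace}(1).
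\end{proof}

\subsection{Constructing the functor}
A bounded complex $M$ in $\cC_k$ gives a complex $h_M$ of coefficient systems, with norms if $\cC$ is $\Cor$ or $\Mot$. For smooth, proper $X$, consider
\[
H_X\colon K^b(\cC_k)\to\mathrm{Ab},\qquad H_X(M)=\bH^0(X^\an,\uh_M).
\]
This functor is additive and takes triangles to long exact sequences. Hence the category of pairs $(M,a)$ with $a\in H_X(M)$ is cofiltered: two pairs are dominated by their direct sum, and two arrows are equalized by the fiber of their difference. It defines a pro-object $\sVol(X)$ with
\begin{equation}\label{eq:vol}
\Hom(\sVol(X),M)=\bH^0(X^\an,\uh_M).
\end{equation}
By Theorem~\ref{thm:action}, a morphism $X\to Y$ in $\cC_K$ induces a natural transformation $H_Y\to H_X$, that is, a morphism $\sVol(X)\to\sVol(Y)$. For $\cC=\Mot$, the same construction applies to the direct summands of $H_X$. This defines the functor of Theorem~\ref{thm:main}.

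\subsection{Proof of Theorem~\ref{thm:main}}
(1) Let $\cX$ be a proper polystable model of $X$. By a \emph{complex of strata} we mean a bounded complex $C$ in the additive category freely generated by the poset of strata. It defines a complex in $\cC_k$. It also defines a complex of sheaves $\bZ_C$ on $X^\an$, in which $D$ is replaced by the extension by zero of $\bZ$ from the open set $\tube D$. The sections $x\mapsto\red(x)$ of $\uh_D$ over $\tube D$ give a morphism $u_C\colon\bZ_C\to\uh_C$. Composition with $u_C$ is a bijection
\[
\Hom_{K^b(\cC_k)}(C,M)\xrightarrow{\ \sim\ }\Hom_{D(X^\an)}(\bZ_C,\uh_M).
\]
Indeed, the five lemma reduces this to the case where $C$ and $M$ each have one term. That case is Theorem~\ref{thm:tube} together with \eqref{eq:yoneda}.

Call $C$ \emph{resolving} if the inclusions of the tubes in degree $0$ give a quasi-isomorphism $\bZ_C\to\bZ$. Then $u_C$ is an element of $H_X(C)$, and by \eqref{eq:vol} it is an isomorphism $\sVol(X)\to C$. The complex $\cech(\cX)$ is resolving, because the stalk of $\bZ_{\cech(\cX)}$ at $x$ is the chain complex of the simplex on the components containing $\red(x)$.

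(2) The products $h_S\otimes h_T\to h_{S\times T}$ induce exterior cup products
\[
H_X(M)\otimes H_Y(M')\to H_{X\times Y}(M\otimes M').
\]
These commute with pullbacks. They commute with traces in either variable, by \eqref{eq:trace} and the projection formula for zero-cycles. So they are natural for morphisms in $\cC_K$. If $X$ and $Y$ have proper polystable models $\cX$ and $\cY$, the product of the two universal classes is therefore a natural morphism
\[
\sVol(X\times Y)\to\sVol(X)\otimes\sVol(Y).
\]
It is associative, symmetric and unital, because the cup product is. To see that it is invertible, let $C$ and $C'$ be the two \v{C}ech complexes. The model $\cX\times\cY$ is polystable, and $C\otimes C'$ is a complex of its strata with $\bZ_{C\otimes C'}=\mathrm{pr}_1^{-1}\bZ_C\otimes\mathrm{pr}_2^{-1}\bZ_{C'}$. So $C\otimes C'$ is resolving, and $u_C\times u_{C'}=u_{C\otimes C'}$ is an isomorphism.

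The maps $\bZ[T(-)/\rR]\to\CH_0(T_-)\to\CH_0(T_-)[1/p]$ preserve the classes $u_C$. With the naturality in Theorem~\ref{thm:action}, this gives the compatibility of the three functors.

(3) We use the following theorem of Adiprasito, Liu, Pak and Temkin \cite[\S1.3.2 and \S5.2]{ALPT}, which builds on \cite{Te}. If $K$ is algebraically closed, every integral, flat, finitely presented $\cO$-scheme has an alteration, of degree a power of $p$, which is polystable with smooth generic fiber. The log structure of the scheme constructed there is Zariski, so its charts exist Zariski-locally, as Definition~\ref{def:polystable} requires.

Let $X$ be connected, and apply this to a projective $\cO$-scheme whose generic fiber is birational to $X$. We get a variety $Y$ with a proper polystable model, and a rational map $f\colon Y\dra X$ of degree $p^a$. If $p=1$, then $f$ is an isomorphism in $\cC_K$. In general, the composition of $f$ with its transpose is $p^a\id_X$, so $X$ is a summand of $Y$ in $\Mot_K$. The category $K^b(\Mot_k)$ is idempotent complete \cite[Theorem 2.8]{BS}. So (3) follows from (2).

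(4) The functor of \cite[\S4.1 and \S7.3]{HS} sends $X$ to the subdivision complex $\Sd(\cX)$ of a semistable model. This is the complex of strata with a summand $E_n$ in degree $n$ for each chain $E_0\supsetneq\dots\supsetneq E_n$ of strata. It is resolving: the stalk at $x$ is the chain complex of the poset of strata containing $\red(x)$, which has a least element.

Let $f\colon\cY\to\cX$ be a morphism of semistable models, and let $f_*E$ be the least stratum containing $f(E)$. The map $\Sd(f_*)$ of \cite{HS} sends the summand of a chain $(E_i)$, by means of $f$, to the summand of $(f_*E_i)$, or to zero if that chain has a repetition. Since $f$ carries $\tube E$ into $\tube{f_*E}$, the same rule defines a morphism $\bZ_{\Sd(\cY)}\to f^{-1}\bZ_{\Sd(\cX)}$ over $\bZ$. Since $f$ commutes with reduction, it follows that
\[
f^*u_{\Sd(\cX)}=\Sd(f_*)\circ u_{\Sd(\cY)}.
\]
So the two functors agree on changes of model and on morphisms of varieties. They agree on $\RE_K$, which is a localization of the category of smooth, projective varieties \cite[\S7.1]{HS}. \qed

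\section{Torsion orders}\label{sec:torsion}

By definition, $\Tor(X)\cdot\id_X$ factors through $\Spec K$ in $\Cor_K$.

\begin{proof}[Proof of Corollary~\ref{cor:diagonal}]
If $\Tor(X)=1$, then $X\to\Spec K$ is an isomorphism in $\Cor_K$. Its image under $\sVol$ corresponds to $1\in\rH^0(X^\an,\bZ)$, so it is the augmentation. This proves (1). In general, $\Tor(X)\cdot\id_{\cech(\cX)}$ factors through $\Spec k$ up to homotopy, which proves (2).

For (3), let $\Psi$ be the quotient of $\Cor_k$ by the morphisms factoring through sums of copies of $\Spec k$. For connected $T$, the identity of $\Psi(T)$ has order $\Tor(T)$. Take the component at $D$ of a null-homotopy given by (2). It expresses $\Tor(X)\cdot\id_{\Psi(D)}$ as a sum of morphisms factoring through the $\Psi(E)$, and these are killed by $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $\cU$ be the semistable scheme, and let $D_0,\dots,D_q$ be the components of $\cU_k$ containing $D$. Remove from $\cU$ the other components of $\cU_k$, and the other connected components of $\bigcap D_i$. Then $D=D^\circ=\bigcap D_i$. By Nagata's theorem \cite[Tag 0F41]{St}, $\cU$ is open in a proper $\cO$-scheme $\cX$. Put $B=\cX_k\smallsetminus\cU_k$, and
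\[
F(\ell)=\operatorname{coker}\big(\CH_0(D)\to\CH_0(D_\ell)\big).
\]
This is the quotient of $\CH_0((D\cup B)_\ell)$ by the images of $\CH_0(B_\ell)$ and $\CH_0(D\cup B)$. Both images are preserved by places and norms, so $F$ is a coefficient system with norms.

Since $F(k)=0$, Theorem~\ref{thm:action}, applied to the shifts of $F$, shows that $\Tor(X)$ kills $\rH^*(X^\an,\uF)$. By Theorem~\ref{thm:birational}, it also kills $\rH^*(\cU_K^\an,\uF)$.

The $q+1$ open sets $\tube{D_i\cup B}$ cover $\cX_K^\an$, and their intersection is $\tube{D\cup B}$. On it, the class of $\red(x)$ is a section of $\uF$ by Lemma~\ref{lem:stalk}(2). This section is an alternating \v{C}ech cochain of top degree, so it defines a class $c\in\rH^q(\cX_K^\an,\uF)$. Restrict $c$ along
\[
\tube{\cU_k}\subseteq\cU_K^\an\subseteq\cX_K^\an .
\]
On $\tube{\cU_k}$, the cover becomes the cover by the tubes $\tube{D_i}$, which is acyclic by Theorem~\ref{thm:tube}. Thus
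\[
\rH^q(\tube{\cU_k},\uF)=\operatorname{coker}\Big(\bigoplus_EF(E)\to F(D)\Big),
\]
where $E$ runs over the strata containing $D$ as a divisor. The image of $c$ is the class of $\delta_D\in F(k(D))=F(D)$. So $\Tor(X)\,\delta_D$ comes from $\bigoplus F(E)$.

It remains to see that $m$ kills each $F(E)$. By \eqref{eq:stable} and Proposition~\ref{prop:purity}, $F(E)\simeq F(T)$ for a smooth, proper $T$ such that $m\delta_T$ comes from $\CH_0(T)$. For $\alpha\in F(T)$, the generic value of $m\alpha$ is $\alpha_*(m\delta_T)$, which comes from $F(k)=0$. Hence $m\Tor(X)\,\delta_D=0$ in $F(k(D))$, as required.
\end{proof}

\end{document}
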